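\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On dual foliations in nonnegatively curved Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilking asked whether his duality theorem holds in Alexandrov spaces of nonnegative curvature. It fails without further hypotheses. We prove it for the closures of the dual leaves of compact group actions, and for submetries of compact spaces onto Riemannian manifolds with closed dual leaves. For any nonconstant submetry in positive curvature, we show that any two points are joined by an almost horizontal curve.
\end{abstract}

\maketitle

\section{Introduction}

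A \textit{submetry} is a map $P:X\to Y$ between metric spaces that sends every ball onto the ball of the same radius about the image of its center. Its fibers are equidistant, and they are the metric counterpart of the leaves of a singular Riemannian foliation. A \textit{segment}, i.e., a unit speed shortest path, is \textit{horizontal} if $P$ maps it isometrically. The \textit{dual leaf} of $x\in X$ is
\[L^\#_x=\{q\in X~|~q\text{ is joined to }x\text{ by a finite chain of horizontal segments}\}.\]

The partition into dual leaves is the \textit{dual foliation}. Wilking introduced it in the smooth setting and proved:

\begin{theorem}[Wilking {\cite[Theorems 1--3]{Wil}}]\label{thm:wilking}
Let $\mathcal F$ be a singular Riemannian foliation, with more than one leaf, of a complete nonnegatively curved manifold $M$.
\begin{enumerate}
\item If the dual leaves are complete, they form a singular Riemannian foliation.
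\item The dual leaves are complete if $\mathcal F$ comes from an isometric action.
\item If $M$ is positively curved, there is only one dual leaf.
\end{enumerate}
\end{theorem}

He conjectured that the dual leaves are always complete. Silva and Speran\c ca \cite{SS}, building on Lytchak \cite{Lyt}, confirmed this for symmetric spaces and obtained a product decomposition of the foliation. Lytchak and Wilking \cite{LW} used dual leaves to study submetries of smooth manifolds. The theory rests on Jacobi fields along complete horizontal geodesics, and neither is available in a singular space. Wilking's paper raises the following question, where a \textit{metric foliation} is a partition into connected sets that is locally given by a submetry.

\begin{problem}[Wilking \cite{Wil}]\label{prob}
Is the dual of a metric foliation of a nonnegatively curved Alexandrov space again a metric foliation?
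\end{problem}

Some hypothesis is needed. The distance from $[0,1]\times\{0\}$ is a standard example of a submetry $\R^2\to[0,\infty)$ (see \cite{KL}). Its dual leaves are the lines $\{x=c\}$, $0<c<1$, and the half-planes $\{x\le0\}$ and $\{x\ge1\}$. They are closed, but not even locally equidistant.

In this note we answer Problem \ref{prob} affirmatively in two situations, which correspond to items (2) and (1) of Theorem \ref{thm:wilking}. The space $X$ may have boundary and arbitrary singularities.

\begin{theorem}\label{thm:dual}
Let $P:X\to Y$ be a submetry of a nonnegatively curved Alexandrov space. Assume one of the following:
\begin{enumerate}
\item $P$ is the quotient map of an isometric action of a compact Lie group;
\item $X$ is compact, $Y$ is a closed Riemannian manifold, and the dual leaves are closed.
\end{enumerate}
Then the closures of the dual leaves are the fibers of a submetry $\pi:X\to Y^\#$. Moreover, $(P,\pi):X\to Y\times Y^\#$ is a submetry onto the metric product.
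\end{theorem}

The last assertion takes the place of the splitting in \cite{SS}. In positive curvature we obtain a statement about all submetries.

\begin{theorem}\label{thm:pos}
Let $P:X\to Y$ be a nonconstant submetry of an Alexandrov space of curvature $\ge1$. Then every Lipschitz function that is constant on dual leaves is constant. Consequently, for every $\epsilon>0$, any two points are joined by a finite chain of segments in which the non-horizontal ones have total length less than $\epsilon$.
\end{theorem}

Thus, in curvature $\geq 1$ and under either hypothesis of Theorem \ref{thm:dual}, every dual leaf of a nonconstant submetry is dense.

There is an application to polar actions. Call $C\subset X$ a \textit{chamber} of a $G$-action if the quotient map sends $C$ isometrically onto $X/G$.

\begin{theorem}\label{thm:polar}
Let a compact Lie group $G$ act isometrically, with a chamber $C$, on a nonnegatively curved Alexandrov space $X$. Let $K$ be the closed subgroup generated by the isotropy groups of the points of $C$. Then there is an equivariant submetry $X\to C\times G/K$, for an invariant metric on $G/K$. If the curvature is $\ge1$ and the action is not transitive, then $K=G$.
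\end{theorem}

These results have limits. We do not settle Wilking's completeness conjecture, and closedness is an assumption in Theorem \ref{thm:dual}(2). Nor do we know whether the non-horizontal segments in Theorem \ref{thm:pos} can always be dispensed with.

The proofs use no Jacobi fields. A function that is constant on dual leaves yields a Pythagorean \textit{lower} bound for distances, and we play it against the \textit{upper} bound of Toponogov's theorem. In positive curvature the two are incompatible. In nonnegative curvature, a refinement in the spirit of Hardy's inequality shows that the maximal slope of such a function propagates along horizontal segments.

Section \ref{sec:prelim} contains the Pythagorean inequality. Theorems \ref{thm:pos} and \ref{thm:dual} are proved in sections \ref{sec:pos} and \ref{sec:dual}, and section \ref{sec:polar} treats polar actions.

\section{Preliminaries}\label{sec:prelim}

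Alexandrov spaces are complete, connected and finite dimensional, and those of curvature $\ge1$ have diameter at most $\pi$. Throughout, $X$ has nonnegative curvature and $P:X\to Y$ is a submetry, so $Y$ is also a nonnegatively curved Alexandrov space. We assume that $Y$ is not a point, since otherwise Theorem \ref{thm:dual} is trivial.

We write $L_y=P^{-1}(y)$, $d_A=d(\cdot,A)$, and $\ip vw=\cos\angle(v,w)$ on the space of directions $\Sigma_p$. Then $d_{L_y}(x)=d(P(x),y)$, and every shortest path from a point to a fiber is horizontal. The \textit{slope} of a function $u$ is
\[|\nabla u|(p)=\limsup_{q\to p}\frac{(u(q)-u(p))_+}{d(p,q)}.\]
The Lipschitz constant of a locally Lipschitz function is the supremum of its slope. We use the following standard facts (see \cite{AKP,BGP}).

\begin{enumerate}
\item[(A)] \textit{Hinge comparison.} If segments of lengths $s,t$ leave a point in directions $v,w$, the squared distance between their ends is at most $s^2+t^2-2st\ip vw$. The spherical analogue holds in curvature $\ge1$. Segments do not branch, adjacent angles add up to $\pi$, and $d_A^2/2$ is $1$-concave along segments.
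\item[(B)] \textit{First variation.} If $A$ is closed and $p\notin A$, the derivative of $d_A$ along a segment leaving $p$ in direction $v$ is $-\max\ip bv$, where $b$ runs over the directions of shortest paths from $p$ to $A$. Directions of segments are dense in the compact space $\Sigma_p$.
\item[(C)] \textit{Gradient flows.} A locally Lipschitz $\lambda$-concave function $F$ has a gradient flow $\Phi_t$, $t\ge0$, which is $e^{\lambda t}$-Lipschitz. Along a flow line $\alpha$, the function $F$ grows at rate $|\nabla F|^2$ and, for each $p$,
\[\tfrac{d^+}{dt}\tfrac12d(\alpha,p)^2\le F(\alpha)-F(p)+\tfrac\lambda2d(\alpha,p)^2.\]
\end{enumerate}

A set is \textit{saturated} if it is a union of dual leaves, and a function is \textit{invariant} if it is constant on dual leaves. A \textit{horizontal direction} is the initial direction of a horizontal segment. We call $v\in\Sigma_p$ \textit{vertical} if $\ip bv\le0$ for every horizontal direction $b$ at $p$.

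Given $y_0\in Y$, choose $y_1,\dots,y_m$ so that the directions of segments from $y_0$ to them are $\pi/3$-dense, and set
\[F_{y_0}=\tfrac12\min_i\big(d_{L_{y_i}}^2-d(y_0,y_i)^2\big).\]
This function is $1$-concave and constant on fibers. Hinge comparison in $Y$ gives $c_0,C_0>0$ such that, in a metric tube around $L_{y_0}$,
\begin{equation}\label{eq:F}
-C_0\,d_{L_{y_0}}\le F_{y_0}\le-c_0\,d_{L_{y_0}}.
\end{equation}
By \eqref{eq:F} and (B), a segment $\sigma$ leaving $p\in L_{y_0}$ in direction $v$ satisfies
\begin{equation}\label{eq:vert}
\limsup_{s\to0}\frac{d(P\sigma(s),y_0)}s\le C\sup\{\ip bv_+~|~b\text{ horizontal at }p\},
\end{equation}
with $C$ depending only on $y_0$.

\begin{lemma}\label{lem:vert}
Let $\sigma:[0,\ell]\to X$ be a segment.
\begin{enumerate}
\item If $\sigma(0)$ is a nearest point to $\sigma(\ell)$ in a closed saturated set, then $\sigma$ starts vertically and $d(P\sigma(s),P\sigma(0))=o(s)$.
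\item If a $1$-Lipschitz invariant function $u$ grows at unit speed along $\sigma$, then $\sigma$ starts vertically and $P\circ\sigma$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A horizontal segment making an acute angle with $\sigma$ would lead to nearer points of the set. The second claim follows from \eqref{eq:vert}.

(2) Each $\sigma(\tau)$ is a nearest point to $\sigma(\ell)$ in its level set of $u$. By (1), the Lipschitz curve $P\circ\sigma$ has zero speed from the right everywhere.
\end{proof}

The next lemma retracts a tube onto a fiber. The use of lifted gradient flows for this purpose is familiar from the theory of submetries \cite{KL}.

\begin{lemma}\label{lem:flow}
\begin{enumerate}
\item If $F$ is locally Lipschitz, $\lambda$-concave and constant on fibers, its gradient flow maps every closed saturated set into itself.
\item For each fiber $L$ there are $C>0$ and a retraction $r$ of a tube onto $L$ with the following properties. It maps points of a closed saturated set into that set, and it is $e^{C\rho}$-Lipschitz on $\{d_L\le\rho\}$ for all small $\rho$.
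\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $A$ be closed and saturated, $x\notin A$, and $p\in A$ a nearest point. By Lemma \ref{lem:vert}, $F$ has initial derivative zero along a segment from $p$ to $x$. So $F(x)-F(p)\le\frac\lambda2d_A(x)^2$. By (C), the upper right derivative of $d_A^2$ along a flow line is at most $2\lambda d_A^2$, and Gronwall's lemma applies.

(2) Let $L=L_{y_0}$ and $F=F_{y_0}$. Points of $L$ are local maxima of $F$, so the flow fixes them. By \eqref{eq:F} and $1$-concavity, $|\nabla F|\ge c_0/2$ at points off $L$ in a thin tube. Since $F$ increases along flow lines, \eqref{eq:F} shows that a flow line starting in $\{d_L\le\rho\}$, with $\rho$ small, stays in this tube. It reaches $L$ within time $C\rho$, where $C=4C_0/c_0^2$. Let $r$ be the point of arrival and use (1) and (C).
\end{proof}

The following inequalities are our substitute for the transversal Jacobi equation.

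\begin{prop}\label{prop:pyth}
Let $u$ be $1$-Lipschitz and invariant. For $z,q\in X$, put $a=d(z,q)$ and $e=a-d(P(z),P(q))$.
\begin{enumerate}
\item We have $(u(q)-u(z))^2+d(P(z),P(q))^2\le a^2$.
\item Let $0<k\le1$ and $\delta>0$. Suppose that $u(x)-u(z)\le k\,d(x,z)$ whenever $d(x,z)\le\delta$, and that $2ae\le k^2\delta^2$. Then
\[u(q)-u(z)\le e+\sqrt{2k(2-k)\,ae}.\]
\end{enumerate}
\end{prop}
\begin{proof}
Assume $u(z)=0$. Let $L$ be the fiber of $z$ and $\sigma:[0,a]\to X$ a segment from $z$ to $q$. Put $U=u\circ\sigma$ and $t=d_L\circ\sigma$, and let $\tau\in(0,a)$ be a point where both are differentiable.

Suppose $t(\tau)>0$. By (B), there is a horizontal segment $c$ from $\sigma(\tau)$ to a point $z_\tau\in L$ whose angle $\beta$ with the backward direction of $\sigma$ satisfies $\cos\beta=t'(\tau)$. If $\beta\le\pi/2$, then (A) gives
\[d\big(\sigma(\tau-h),c(h\cos\beta)\big)\le h\sin\beta\]
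for small $h>0$. As $u$ is constant along $c$, we get $|U'(\tau)|\le\sin\beta$. If $\beta>\pi/2$, the same argument applies with $\sigma(\tau+h)$. Hence
\begin{equation}\label{eq:speed}
U'^2+t'^2\le1.
\end{equation}
If $t(\tau)=0$, then $t'(\tau)=0$ and \eqref{eq:speed} is clear. In this case we set $z_\tau=\sigma(\tau)$. So the plane curve $(t,U)$ is $1$-Lipschitz, which proves (1).

For (2), put $E(\tau)=\tau-t(\tau)$ and $\theta=\sqrt{2E'}$. Then $\int_0^a\theta^2=2e$, and $|U'|\le\theta$ by \eqref{eq:speed}. Thus $U\le\sqrt{2ae}\le k\delta$, and therefore
\[U(\tau)=u(z_\tau)\le k\,d(z,z_\tau),\]
whether or not $d(z,z_\tau)\le\delta$. Hinge comparison at $\sigma(\tau)$ gives
\[d(z,z_\tau)^2\le\tau^2+t^2-2\tau tt'=E^2+\tau t\theta^2\le(E+\tau\theta)^2.\]
So the Lipschitz function $w=(U-E)_+$ satisfies $w\le k\tau\theta$ and $w'\le\theta$ almost everywhere. Since $x\mapsto2x\theta-x^2$ increases on $[0,\theta]$,
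\[\Big(\frac{w^2}\tau\Big)'\le2\frac w\tau\,\theta-\Big(\frac w\tau\Big)^2\le k(2-k)\theta^2.\]
As $w^2/\tau\le\tau$, integration gives $w(a)^2\le2k(2-k)ae$.
\end{proof}

By (1), a Lipschitz invariant function is constant along every rectifiable curve whose length is preserved by $P$. So, in Theorem \ref{thm:dual}, the closures of the dual leaves are unchanged if all such curves are admitted as horizontal.

\section{Proof of Theorem \ref{thm:pos}}\label{sec:pos}

As in Frankel's theorem, we study a shortest connection, here between level sets.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Suppose that $u$ is invariant and has Lipschitz constant exactly $1$. Fix $0<R<\pi/2$ with $2R\le\operatorname{diam}Y$, and fix $0<\eta<1$.

There is a segment along which $u$ increases by an amount $\Delta>0$ that is at least $1-\eta$ times its length. Cut it into $n$ pieces, on each of which $u$ increases by $\rho=\Delta/n$. One of them has length at most $\rho/(1-\eta)$. By compactness, there is a shortest segment $\sigma:[0,\ell]\to X$ with
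\[u(\sigma(\ell))-u(\sigma(0))=\rho,\]
and $\ell\le\rho/(1-\eta)$. Take $n$ so large that $\ell<\min\{R,\pi/2-R\}$.

Choose $y$ with $d(y,P\sigma(0))=R$, and put $g=d_{L_y}\circ\sigma$ and $U=u\circ\sigma$. Each end of $\sigma$ is a nearest point to the other end in its level set of $u$. By Lemma \ref{lem:vert}, the one-sided derivatives of $g$ vanish at $0$ and at $\ell$.

The function $g$ is semiconcave. So, at almost every $\tau$, it has a second order Taylor expansion and $U$ is differentiable. Fix such a $\tau$, and let $z\in L_y$ be a nearest point to $\sigma(\tau)$ that realizes the maximum in (B). Spherical hinge comparison gives, as $s\to0^+$,
\[d(z,\sigma(\tau+s))\le g(\tau)+g'(\tau)s+\tfrac12s^2\cot g(\tau)+o(s^2).\]
Since $u(z)=U(\tau)$, Proposition \ref{prop:pyth}(1) gives
\[d(z,\sigma(\tau+s))^2\ge g(\tau+s)^2+(U(\tau+s)-U(\tau))^2.\]
Comparing the terms of order $s^2$, we find
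\[g''\le\cot g-\frac{U'^2}g\qquad\text{almost everywhere}.\]
The singular part of the distributional second derivative of $g$ is nonpositive. Also $|g-R|\le\ell$ and $\int_0^\ell U'^2\ge\rho^2/\ell$. Therefore
\[0=g'(\ell)-g'(0)\le\ell\cot(R-\ell)-\frac{\rho^2}{\ell(R+\ell)},\]
so $(1-\eta)^2\le(R+\ell)\cot(R-\ell)$. Letting $n\to\infty$ and then $\eta\to0$, we get $1\le R\cot R$, which is false.

For the last assertion, fix $p$. Let $u(q)$ be the infimum of the total length of the non-horizontal segments in a chain from $p$ to $q$. This function is $1$-Lipschitz and invariant, and it vanishes at $p$. Hence it vanishes identically.
\end{proof}

\section{Proof of Theorem \ref{thm:dual}}\label{sec:dual}

We first isolate a property that fails in the planar example of the introduction. Consider a horizontal segment of length $t$ that leaves $p$ in direction $b$. We call it \textit{$M$-balanced} if there are finitely many horizontal segments from $p$, with lengths $t_j$ and directions $b_j$, such that
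\begin{equation}\label{eq:bal}
-t\ip bv\le M\max_j\,t_j\ip{b_j}v_+\qquad\text{for all }v\in\Sigma_p.
\end{equation}
We call $P$ \textit{balanced} if every horizontal segment is $M$-balanced for some $M$.

\begin{prop}\label{prop:slope}
Let $u$ be $1$-Lipschitz and invariant, and let an $M$-balanced horizontal segment run from $p$ to $z$. Then $c=|\nabla u|(p)$ and $k=|\nabla u|(z)$ satisfy
\[1-(1-k)^2\ge\frac{c^2}{1+M(1-c^2)}.\]
In particular, $k\to1$ as $c\to1$, at a rate that depends only on $M$.
\end{prop}
\begin{proof}
Assume $c>0$, and take a sequence $q\to p$ that realizes the slope at $p$. The retraction of Lemma \ref{lem:flow} preserves $u$ and multiplies $d(p,q)$ by at most $1+o(1)$. So we may assume $P(q)=P(p)$. Let $s=d(p,q)$, and let $v$ be the direction of a segment from $p$ to $q$.

Let $z_j$ be the ends of the segments in \eqref{eq:bal}. Proposition \ref{prop:pyth}(1) and (A) give
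\[t_j^2+(c^2+o(1))s^2\le d(z_j,q)^2\le t_j^2+s^2-2st_j\ip{b_j}v.\]
Thus $2t_j\ip{b_j}v\le(1-c^2+o(1))s$. By \eqref{eq:bal} and (A), the distance $a=d(z,q)$ satisfies
\[a^2-t^2\le\big(1+M(1-c^2)+o(1)\big)s^2.\]
Hence $e=a-t=O(s^2)$ and $2ae=a^2-t^2+O(s^4)$.

There is nothing to prove if $k=1$. Otherwise, Proposition \ref{prop:pyth}(2) applies for small $s$ with any $k'\in(k,1]$, and it gives
\[c^2\le k'(2-k')\big(1+M(1-c^2)\big).\]
Let $k'\to k$.
\end{proof}

\subsection*{Group actions}
Let $P$ be the quotient map of an isometric action of a compact Lie group $G$. The next lemma comes from the splitting of the tangent cone along an orbit (compare \cite{GS}). We include the argument.

\begin{lemma}\label{lem:bal}
The submetry $P$ is balanced.
\end{lemma}
\begin{proof}
Let $V\subset T_pX$ be the cone over the vertical directions. Under the convergence $(nX,p)\to(T_pX,0)$, the orbit $Gp$ converges to $V$. Indeed, \eqref{eq:vert} shows that each point of $V$ is a limit of points of the orbit. Conversely, let $q\in Gp$ lie at distance $s$ from $p$ in direction $v$. Then (A) gives $\ip bv\le s/(2t)$ for every horizontal segment from $p$ of length $t$ and direction $b$.

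So, for $v\in V$, a limit of elements of $G$ is an isometry of $T_pX$ that preserves $V$ and sends $0$ to $v$. If $v\ne0$, then $v$ is a second vertex of the cone $T_pX$. The segment from $v$ to $0$ then extends beyond $0$, and $v$ lies on a line through $0$. By the splitting theorem, $V$ lies in the maximal Euclidean factor of $T_pX$. On this factor the functions $\ip b\cdot$ are linear, so $V$ is a convex cone. Being homogeneous, it is a linear subspace.

Write $T_pX=V\times H$. Horizontal directions lie in $H$, and no unit vector of $H$ is vertical. By compactness, there are horizontal directions $b_1,\dots,b_m$ and $c>0$ with $\max_j\ip{b_j}w\ge c|w|$ for all $w\in H$. If $v\in\Sigma_p$ has $H$-component $w$ and $b$ is horizontal, then
\[-\ip bv\le|w|\le c^{-1}\max_j\ip{b_j}v.\qedhere\]
\end{proof}

Every dual leaf meets every orbit, so $G$ permutes the dual leaves transitively. Fix a dual leaf $L^\#$, let $K_0$ be its stabilizer and put $K=\overline{K_0}$. If $x\in L^\#$, then $G_x\subset K_0$ and $L^\#\cap Gx=K_0x$.

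The closure of $L^\#$ is $Z=KL^\#$. Indeed, if $x_i\in L^\#$ converge to $x$, then so do their nearest points in $Gx$, and these lie in one $K_0$-orbit inside $L^\#$. It follows that $Z$ is saturated and that each dual leaf in $Z$ is dense in $Z$. Moreover, $Z$ meets each orbit in a single $K$-orbit, and $G_x\subset K$ for $x\in Z$. Hence the translates of $Z$ are the fibers of an equivariant map
\[\pi:X\to G/K,\qquad\pi(gZ)=gK.\]
We give $G$ an auxiliary bi-invariant metric, and its quotients the induced metrics.

\begin{lemma}\label{lem:lip}
The map $\pi$ is locally Lipschitz.
\end{lemma}
\begin{proof}
The retraction $r$ onto an orbit satisfies $\pi\circ r=\pi$, so it suffices to consider $\pi$ on an orbit $Gx$. Choose $\epsilon>0$ so that geodesics of length $2\epsilon$ in $G/G_x$ minimize. By compactness, there is $m>0$ with $d(x,\exp(\xi)x)\ge m$ whenever $\xi\perp\mathfrak g_x$ and $\epsilon\le|\xi|\le2\epsilon$.

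A point $x'\ne x$ of the orbit near $x$ has the form $\exp(\xi)x$, with $\xi\perp\mathfrak g_x$ and $|\xi|<\epsilon$. Pick an integer $n$ with $\epsilon\le n|\xi|\le2\epsilon$. Then $m\le d(x,\exp(n\xi)x)\le n\,d(x,x')$, and so
\[d(\pi(x),\pi(x'))\le|\xi|\le\frac{2\epsilon}m\,d(x,x').\]
By equivariance, this estimate is uniform along the orbit.
\end{proof}

For $x\in X$ and a covector $\nu$ at $\pi(x)$, define
\[h_x(\nu)=|\nabla(\varphi\circ\pi)|(x),\]
where $\varphi$ is a $C^1$ function with $d\varphi_{\pi(x)}=\nu$. By Lemma \ref{lem:lip}, this does not depend on $\varphi$. The function $h_x$ is finite and sublinear, hence continuous, and it depends equivariantly on $x$. If $\Phi$ is $\lambda$-Lipschitz near $x$ and $\pi\circ\Phi=\pi$, then
\begin{equation}\label{eq:mono}
h_x\le\lambda\,h_{\Phi(x)}.
\end{equation}

\begin{lemma}\label{lem:const}
The function $h_x$ depends only on $\pi(x)$.
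\end{lemma}
\begin{proof}
Fix a covector $\nu$ at $eK$. The function $x\mapsto h_x(\nu)$ is upper semicontinuous on $Z$. Indeed, let $x_i\to x$ in $Z$, and let $r$ be the retraction onto $Gx$. Then $r(x_i)=k_ix$, where $k_i\in K$ can be chosen to converge to the identity. By \eqref{eq:mono},
\[h_{x_i}(\nu)\le(1+o(1))\,h_x(k_i^*\nu)\longrightarrow h_x(\nu).\]

Next we show that it attains its maximum, which is clear if $X$ is compact. Otherwise, fix $y_0\in Y$, and let $\beta$ be the supremum of the Busemann functions $\lim_{t\to\infty}(t-d_{\gamma(t)})$ of the rays $\gamma$ from $y_0$. As in the soul construction \cite{CG}, $\beta$ has compact sublevel sets. The same holds for $\beta\circ P$, which is convex by (A) and vanishes on $L_{y_0}$. So the slope of $-\beta\circ P$ is bounded away from zero on each set $\{1\le\beta\circ P\le T\}$. The gradient flow of $-\max\{\beta\circ P,1\}$ therefore carries every point into $\{\beta\circ P\le1\}$ in finite time. It is $1$-Lipschitz and, by Lemma \ref{lem:flow}, it preserves $\pi$. By \eqref{eq:mono}, the supremum over $Z$ equals the supremum over a compact subset.

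Put $\|\nu\|=\max_{x\in Z}h_x(\nu)$. This is a finite, sublinear and $K$-invariant function of $\nu$. We extend it to a continuous $G$-invariant function on $T^*(G/K)$. For every $C^1$ function $\varphi$,
\begin{equation}\label{eq:Lip}
\operatorname{Lip}(\varphi\circ\pi)\le\sup\|d\varphi\|.
\end{equation}

We may assume $\|\nu\|=1$. Let $\epsilon>0$. Take a smooth $\psi$ with $\psi(eK)=0$ and $d\psi_{eK}=\nu$. Take a cutoff function $0\le\chi\le1$, equal to $1$ near $eK$ and supported where $\|d\psi\|<1+\epsilon/2$. For small $\delta>0$, the function $\varphi=\chi\,\delta\arctan(\psi/\delta)$ satisfies $d\varphi_{eK}=\nu$ and $\sup\|d\varphi\|\le1+\epsilon$.

Suppose that $h_p(\nu)=1$ and that a horizontal segment runs from $p$ to $z$. By Lemma \ref{lem:bal} and \eqref{eq:Lip}, Proposition \ref{prop:slope} applies to $\varphi\circ\pi/(1+\epsilon)$. Letting $\epsilon\to0$, we get $h_z(\nu)=1$. So the set of maximum points is nonempty, closed and saturated. Every dual leaf in $Z$ is dense in $Z$, so this set is $Z$.
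\end{proof}

\begin{prop}\label{prop:group}
The fibers of $\pi$ are equidistant.
\end{prop}
\begin{proof}
Fix $x\in X$ and put $f(w)=d(x,\pi^{-1}(w))$. This is continuous, because $|f(gw)-f(w)|\le d(x,gx)$. It suffices to show that $f\circ\pi$ is $1$-Lipschitz. Indeed, $f(\pi(x))=0$, so $f(w)$ is then the distance between the fiber of $x$ and $\pi^{-1}(w)$.

Suppose that a $C^1$ function $\varphi$ touches $f$ from below at $w$, and let $x'\in\pi^{-1}(w)$ be a nearest point to $x$. Then $\varphi\circ\pi$ touches $d_x$ from below at $x'$. By Lemma \ref{lem:const},
\[\|d\varphi_w\|=h_{x'}(d\varphi_w)\le1.\]
Since $\|\cdot\|$ is $G$-invariant, the same holds for test functions of
\[f_n(w)=\min_{g\in G^0}\big(f(gw)+n\,d(e,g)\big).\]
The functions $f_n$ are Lipschitz and converge uniformly to $f$. At a point of differentiability they can be touched from below by a $C^1$ function, so $\|df_n\|\le1$ almost everywhere. By convexity and invariance of $\|\cdot\|$, this bound survives convolution with a smooth probability density on $G$. Now \eqref{eq:Lip} and a passage to the limit show that $f\circ\pi$ is $1$-Lipschitz.
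\end{proof}

\subsection*{Submetries onto manifolds}
Now assume hypothesis (2) of Theorem \ref{thm:dual}. Fix $R>0$ with $2R$ smaller than the injectivity radius of $Y$. A \textit{step} is a horizontal segment of length at most $R$.

A geodesic of length at most $R$ in $Y$ has a horizontal lift at every point over its origin. Together with a lift of the opposite geodesic of length $R$, this lift forms a segment. Hence lifts are unique, every step is $1$-balanced, and $P$ is balanced.

For $d(y,y')=t\le R$, lifting defines a \textit{holonomy} $h:L_y\to L_{y'}$. It is $2$-Lipschitz. Indeed, let $y''$ lie at distance $R$ behind $y$ on the geodesic through $y$ and $y'$. Then $h$ is the restriction of the gradient flow of $d_{L_{y''}}^2/2$ at time $\log(1+t/R)$.

Write $x\sim_Nx'$ if $x$ and $x'$ are joined by at most $N$ steps. This relation is closed. Suppose $x\sim_Nx'$ and $q\in X$. Move $q$ to a nearest point in the fiber of $x$ and then apply the holonomies of the chain. This gives
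\begin{equation}\label{eq:follow}
q'\in L^\#_q\quad\text{with}\quad d(x',q')\le2^{N+1}d(x,q),
\end{equation}
and $q\sim_{N+1}q'$ if $d(x,q)\le R$. In particular, the saturation of an open set is open.

\begin{lemma}\label{lem:baire}
The sets $E_N=\{x~|~x\sim_Nx'\text{ for all }x'\in L^\#_x\}$ are closed and cover $X$.
\end{lemma}
\begin{proof}
Let $x_i\in E_N$ converge to $x$, and let $x'\in L^\#_x$. By \eqref{eq:follow}, there are $x_i'\in L^\#_{x_i}$ converging to $x'$. As $x_i\sim_Nx_i'$, we get $x\sim_Nx'$.

The dual leaf $L^\#_x$ is compact. By Baire's theorem, some set $\{x'~|~x\sim_Nx'\}$ contains a nonempty relatively open subset $O$ of $L^\#_x$. If a point of $L^\#_x$ reaches $O$ in $m$ steps, then all nearby points of $L^\#_x$ reach $O$ in $m+1$ steps, by \eqref{eq:follow}. Compactness gives a uniform bound.
\end{proof}

Let $D(x,x')$ be the Hausdorff distance between $L^\#_x$ and $L^\#_{x'}$. The next lemma is a metric form of the flat strips of Perelman \cite{Per} and Wilking \cite{Wil}.

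\begin{lemma}\label{lem:strip}
If $u$ is $1$-Lipschitz and invariant and $u(x)-u(p)=d(p,x)$, then $D(p,x)\le d(p,x)$.
\end{lemma}
\begin{proof}
Put $s=d(p,x)$ and assume $s>0$. By Lemma \ref{lem:vert}, $P(p)=P(x)$ and a segment from $p$ to $x$ starts vertically. Since steps extend backwards, it is orthogonal to every step from $p$.

Let $h$ be the holonomy along a geodesic of length $0<t\le R$, and let $L$ be the fiber of $z=h(p)$. By (A) and Proposition \ref{prop:pyth}(1), $a=d(z,x)$ satisfies $a^2=t^2+s^2$. So the $1$-Lipschitz map $(d_L,u):X\to\R^2$ sends a segment from $x$ to $z$ isometrically onto a straight segment. By (B), this segment makes an angle of cosine $t/a$ with the unique shortest path from $x$ to $L$, which ends at $h(x)$. Thus
\[d(h(p),h(x))^2\le a^2+t^2-2t^2=s^2.\]
The pair $h(p),h(x)$ again satisfies the hypothesis, with the same $s$, and we iterate.
\end{proof}

We conclude by a category argument on the set of bad leaves, an idea that goes back to the study of foliations with compact leaves (see Epstein \cite{Eps}).

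\begin{prop}\label{prop:closed}
We have $D\le d$. That is, the dual leaves are equidistant.
\end{prop}
\begin{proof}
Let $\Omega_0$ be the open set of points that have a neighborhood on which $D\le d$. Let $\Omega$ be the union of the dual leaves contained in $\Omega_0$. It is saturated, and it is open because dual leaves are compact. By the triangle inequality, the $D$-distance between the ends of a path in $\Omega$ is at most its length. So it suffices to show that $B=X\setminus\Omega$ is empty. Suppose it is not.

\textit{Step 1: $d_B$ is invariant.} Let $x\in\Omega$ and $x'\in L^\#_x$, and let $\sigma:[0,\ell]\to X$ be a shortest path from $x$ to $B$. For $s<\ell$, there is $x_s\in L^\#_{\sigma(s)}$ with $d(x',x_s)\le s$. Let $x''$ be a limit point of $x_s$ as $s\to\ell$. If $x''\in\Omega$, then $D(\sigma(s),x'')=D(x_s,x'')\to0$ along a sequence. This would put $\sigma(\ell)$ in the closed set $L^\#_{x''}\subset\Omega$. So $x''\in B$, and $d_B(x')\le d_B(x)$. By symmetry, equality holds.

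Lemma \ref{lem:strip} now gives
\begin{equation}\label{eq:nearest}
D(x,p)\le d(x,p)\qquad\text{if $p$ is a nearest point to $x$ in $B$}.
\end{equation}

\textit{Step 2: $D\le Cd$ near some dual leaf in $B$.} By Lemma \ref{lem:baire} and Baire's theorem, there are $N$ and an open set $O$ with $\emptyset\ne B\cap O\subset E_N$. After doubling $N$, we may assume that $O$ is saturated. By \eqref{eq:follow}, $D\le2^{N+1}d$ on $B\cap O$. Fix a dual leaf $Z_0\subset B\cap O$, and $\epsilon>0$ with $\{d_{Z_0}<8\epsilon\}\subset O$.

Let $x,x'\in\{d_{Z_0}<4\epsilon\}$. If a segment between them misses $B$, then $D(x,x')\le d(x,x')$. Otherwise, their nearest points $p,p'\in B$ lie in $O$, and
\[d(x,p),\,d(x',p')\le d(x,x'),\qquad d(p,p')\le3d(x,x').\]
By \eqref{eq:nearest}, $D(x,x')\le Cd(x,x')$ with $C=2+3\cdot2^{N+1}$.

\textit{Step 3: the constant is $1$.} Let $Z$ be the dual leaf of a point of $\{d_{Z_0}<\epsilon/C\}$. By Step 2, $Z\subset\{d_{Z_0}<\epsilon\}$. Consider the invariant function
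\[u(x)=\min\Big\{\epsilon,\ \max_{L^\#_x}d_Z\Big\}.\]
It equals $\epsilon$ outside $\{d_{Z_0}\le2\epsilon\}$, and $|u(x)-u(x')|\le D(x,x')$. So $u$ is Lipschitz by Step 2, and it is locally $1$-Lipschitz on $\Omega$.

Suppose that its Lipschitz constant $\lambda$ exceeds $1$, and let $1/\lambda<c<1$. There is a point $p$ where the slope of $-u/\lambda$ is at least $c$. This point lies in $B\cap\{d_{Z_0}\le2\epsilon\}\subset E_N$. Let $z\in L^\#_p$ be a farthest point from $Z$. For every $x$,
\[u(x)\ge\min\{\epsilon,d_Z(x)\}\ge u(z)-d(x,z),\]
so the slope of $-u/\lambda$ at $z$ is at most $1/\lambda$. On the other hand, $p\sim_Nz$ and $N$ does not depend on $c$. At most $N$ applications of Proposition \ref{prop:slope}, with $M=1$, show that the slope at $z$ tends to $1$ as $c\to1$. This is a contradiction.

Thus $u$ is $1$-Lipschitz. It vanishes on $Z$, so $u\le d_Z$. Applying this to $Z=L^\#_x$ and to $Z=L^\#_{x'}$, we get $D(x,x')\le d(x,x')$ for all $x,x'\in\{d_{Z_0}<\epsilon/C\}$ with $d(x,x')<\epsilon$. Hence $Z_0\subset\Omega$, contrary to $Z_0\subset B$.
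\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
By Propositions \ref{prop:group} and \ref{prop:closed}, the closures of the dual leaves form a partition into equidistant saturated sets. The projection $\pi$ onto the space $Y^\#$ of these sets is therefore a submetry. The distance from a fiber of $\pi$ is $1$-Lipschitz and invariant. By Proposition \ref{prop:pyth}(1), $(P,\pi)$ is $1$-Lipschitz.

Let $x\in X$ and $(y,w)\in Y\times Y^\#$. Take a nearest point $p\in L_y$ to $x$, so that $\pi(p)=\pi(x)$. Then take a nearest point $q\in\pi^{-1}(w)$ to $p$. By Lemma \ref{lem:vert}(2), $P(q)=y$ and a segment from $p$ to $q$ starts vertically. In both cases $P$ is balanced. By \eqref{eq:bal}, this segment makes an angle of at most $\pi/2$ with the horizontal segment from $p$ to $x$. Hence
\[d(x,q)^2\le d(P(x),y)^2+d(\pi(x),w)^2,\]
which is also clear if $p=x$ or $p=q$. So $(P,\pi)$ is a submetry.
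\end{proof}

\section{An application to Polar Actions}\label{sec:polar}

A Weyl chamber of a polar action of a connected compact group on a simply connected manifold is a chamber in our sense. So is a shortest path between the two end orbits of any action on an Alexandrov space whose orbit space is a compact interval. For manifolds, the positively curved case of Theorem \ref{thm:polar} is the primitivity property used by Grove--Wilking--Ziller \cite{GWZ} and Fang--Grove--Thorbergsson \cite{FGT}. The nonnegatively curved case is studied by Shi \cite{Shi}.

\begin{proof}[Proof of Theorem \ref{thm:polar}]
Let $K_0$ be the subgroup generated by the groups $G_p$, $p\in C$. We claim that $K_0C$ is a dual leaf. Any two points of $C$ are joined by a horizontal segment, and $gC$ meets $C$ for $g\in G_p$, $p\in C$. So $K_0C$ lies in one dual leaf.

Conversely, let $c$ be a horizontal segment starting at $p\in C$. Its projection has a lift $c'$ in $C$, which also starts at $p$. Choose $g\in G$ that sends the midpoint of $c'$ to the midpoint of $c$. The first half of $c$ followed by the second half of $gc'$ projects isometrically, so it is a segment. Segments do not branch, hence $c=gc'$ and $g\in G_p$. Thus $K_0C$ is saturated, which proves the claim.

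The closure of this dual leaf is $KC$. Its stabilizer is $K$, because $KC\cap Gp=Kp$ and $G_p\subset K$ for $p\in C$. Theorem \ref{thm:dual} gives the submetry $X\to C\times G/K$. In particular, $d_{KC}$ is invariant. If the curvature is $\ge1$ and the action is not transitive, this function vanishes by Theorem \ref{thm:pos}. So $KC=X$ and $K=G$.
\end{proof}

\end{document}
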